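\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the curved wedge asymptotics for the integrable nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the nonlocal nonlinear Schr\"odinger equation
$iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0$ that vanish at $x=-\infty$ and tend to a constant $A>0$ at $x=+\infty$. Rybalko and Shepelsky described their long-time behavior on the curves $4st=|x|^{2-\alpha}$, $0<\alpha<1$. We give a short proof of their theorem. It uses a local parametrix whose jumps are exact, and a single triangular factor for the spectral singularity at the origin. The resulting two formulas are uniform in $t^{1/2+\varepsilon}\le|x|\le t^{1-\varepsilon}$. They correct several phase coefficients and one error term of the original statement, and they give the leading term for $x<0$ in the range $\alpha\le\frac23$, where that statement has only an upper bound.
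\end{abstract}

\section{Introduction}

Let $q(x,t)$ solve the Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0, && x\in\mathbb R,\ t>0,\\
&q(x,0)=q_0(x), && x\in\mathbb R,
\end{align}
on a step-like background: for some $A>0$ and every $t\ge0$,
\begin{equation}
q(x,t)\to0\ \text{ as } x\to-\infty,\qquad q(x,t)\to A\ \text{ as } x\to+\infty .
\end{equation}
\end{subequations}

The NNLS equation is due to Ablowitz and Musslimani \cite{AM}. Rybalko and Shepelsky applied the nonlinear steepest descent method of Deift and Zhou \cite{DZ,DIZ} to it, first for decaying data \cite{RS1} and then for problem \eqref{ivp} \cite{RS2}. On a ray $\xi=\frac{x}{4t}=\mathrm{const}$, the solution of \eqref{ivp} decays if $\xi<0$ and has a nonzero limit if $\xi>0$. The two regimes do not match at $\xi=0$, where the stationary point $k=-\xi$ of the associated Riemann--Hilbert (RH) problem meets a singularity at $k=0$. Similar collisions occur for oscillating backgrounds \cite{RST} and in the collisionless shock region of the KdV equation \cite{DVZ}.

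The main theorem of \cite{RS3} gives the asymptotics inside this gap, on the curves $4st=|x|^{2-\alpha}$ with $s>0$ and $0<\alpha<1$. Its proof, the only one we know of, removes the poles by Blaschke--Potapov factors and freezes the reflection coefficients at $k=-\xi$. It then compares the RH problem with the parabolic cylinder model of Its \cite{Its}, referring to \cite{RS1} for the estimates. This comparison is delicate. For generic data the parameter $\nu$ of the model grows like $\ln t$, so that the jumps being compared have size $e^{\pi\nu/2}$, a positive power of $t$.

In this paper we prove the theorem without that comparison and without Blaschke--Potapov factors.
\begin{enumerate}[(i)]
\item We freeze nothing: the parameters of the model are holomorphic functions of $k$. The jumps near $-\xi$ then cancel identically. The model has to be estimated only on a circle, where its argument is much larger than $\nu$ and Taylor's formula under a Gaussian integral is enough.
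\item We remove the singularity at $k=0$ by one explicit triangular matrix. The two terms of the radiation for $x>0$ and the extra decay for $x<0$ both come from conjugation by this matrix.
\end{enumerate}
The asymptotics is then read off from one residue, for generic and non-generic data at once.

The lenses and the scalar function $\delta$ are those of \cite{DZ,DIZ,RS2}, and the model is that of \cite{Its}. The reduction of the singularity at $k=0$ to a residue condition comes from \cite{RS2}. Parametrices with a holomorphically varying exponent were used for generalized sine kernels by Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST}, see also \cite{Koz}; our observation is that this device disposes of the growth of $\nu$. We take as known the RH formulation of \eqref{ivp} from \cite{RS2}, the $L^2$ boundedness of the Cauchy operator, and classical function theory. No result of \cite{RS3} is used.

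The theorem cannot be proved exactly as printed in the arXiv text of \cite{RS3}, to which all our comparisons refer. Some coefficients there are miscalculated, among them the sign of the $\ln^2t$ term of the main phase, and one remainder is too small by a factor $\sqrt{\ln t}$. We prove the corrected statement and list the changes.

Section \ref{sec2} collects the scattering data and the assumptions. In Section \ref{sec3} we prove the uniform asymptotics (Theorem \ref{main}). In Section \ref{sec4} we restrict it to the curves and obtain the theorem of \cite{RS3}. Two scalar computations are placed in the appendices.

\section{Scattering data and the basic RH problem}\label{sec2}

As in \cite{RS2,RS3}, the solution $q$ is assumed to exist and to approach its boundary values fast enough for the inverse scattering transform to apply. The following facts are from \cite[Section 2]{RS2}.

The datum $q_0$ determines spectral functions $a_1$, $a_2$ and $b$. The functions $a_1$ and $a_2$ are holomorphic in $\mathbb C^+$ and $\mathbb C^-$ respectively, continuous up to $\mathbb R\setminus\{0\}$, and equal to $1+O(1/k)$ at infinity. On $\mathbb R$ we have $b(k)=O(1/k)$ at infinity. The value $a_2(0)$ exists and is real, and
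\begin{equation}\label{zero}
a_1(k)=\frac{A^2a_2(0)}{4k^2}+O\Big(\frac1k\Big),\qquad b(k)=\frac{Aa_2(0)}{2ik}+O(1),\qquad k\to0 .
\end{equation}
For real $k\ne0$, the reflection coefficients $r_1(k)=b(k)/a_1(k)$ and $r_2(k)=\overline{b(-k)}/a_2(k)$ satisfy
\begin{equation}\label{Delta}
\Delta(k):=1+r_1(k)r_2(k)=\frac1{a_1(k)a_2(k)},\qquad \overline{\Delta(-k)}=\Delta(k).
\end{equation}

\begin{assumption}
The only zero of $a_1$ in $\overline{\mathbb C^+}$ is a simple zero $ik_1$, $k_1>0$, and one of the following holds.

\emph{Case I:} $a_2$ does not vanish in $\overline{\mathbb C^-}$.

\emph{Case II:} $a_2$ vanishes in $\overline{\mathbb C^-}$ only at $k=0$, and the limits $a_{11}=\lim_{k\to0}ka_1(k)$ and $a_{21}=\lim_{k\to0}a_2(k)/k$ are nonzero.
\end{assumption}

We write $\theta(k)=kx+2k^2t$ and denote the columns of a matrix $M$ by $M^{(1)}$, $M^{(2)}$.

\begin{proposition}[\cite{RS2}]\label{RH}
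Under Assumption 1,
\begin{equation}\label{rec}
q(x,t)=2i\lim_{k\to i\infty}kM_{12}(k),\qquad \overline{q(-x,t)}=2i\lim_{k\to i\infty}kM_{21}(k),
\end{equation}
where $M(k)=M(x,t,k)$ is holomorphic off $\mathbb R\cup\{ik_1\}$, is continuous up to $\mathbb R\setminus\{0\}$ from either side, and has the following properties.
\begin{enumerate}[\rm(i)]
\item $M_+=M_-\begin{pmatrix}\Delta&r_2e^{-2i\theta}\\ r_1e^{2i\theta}&1\end{pmatrix}$ on $\mathbb R\setminus\{0\}$.
\item $M(k)\to I$ uniformly as $k\to\infty$.
\item At $ik_1$ the column $M^{(2)}$ is holomorphic, and $M^{(1)}$ has a simple pole with residue $C_1e^{2i\theta(ik_1)}M^{(2)}(ik_1)$, where $C_1$ depends only on $q_0$.
\item $M(k)=O(1/k)$ as $k\to0$, and the following limits exist and satisfy
\[
\lim_{k\to0,\,k\in\mathbb C^+}kM^{(2)}(k)=\frac A{2i}\lim_{k\to0,\,k\in\mathbb C^-}M^{(1)}(k).
\]
\end{enumerate}
\end{proposition}

Item (iv) is the part of the singularity conditions of \cite{RS2} that is common to both cases. For $k<0$ put $\nu(k)=-\frac1{2\pi}\ln\Delta(k)$, with the continuous branch that vanishes at $-\infty$. The other two assumptions of \cite{RS3} are as follows.

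\begin{assumption}
$\Im\nu(k)\to0$ as $k\to-0$.
\end{assumption}

\begin{assumption}
The functions $r_1$, $r_2$ extend meromorphically to a strip around $\mathbb R$. In this strip, $r_1$, $r_2/\Delta$, $r_1/\Delta$ and $r_2$ are $O(e^{C|k|})$ as $k\to\infty$ in the first, second, third and fourth quadrant respectively.
\end{assumption}

\begin{remark}
Assumption 3 makes explicit a part of what is used in \cite{RS3}. There the $r_j$ are continued to the whole plane and the lenses are four infinite sectors. The normalization of the deformed problem requires our four functions, multiplied by $e^{\pm2i\theta}$, to be bounded at infinity in these sectors, which implies the bound above. Compactly supported perturbations of the step satisfy Assumption 3.
\end{remark}

By \eqref{zero}, \eqref{Delta} and the assumptions, near $k=0$ we have
\begin{equation}\label{loc}
r_1(k)=\rho_1k+O(k^2),\qquad r_2(k)=\frac{\rho_2}k+O(1),\qquad \nu(k)=\nu_0-\frac n\pi\ln(-k)+\tilde\nu(k).
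\end{equation}
Here $\tilde\nu(k)=-i\mu k+O(k^2)$ is holomorphic at $0$. The constant $\nu_0$ is real by Assumption 2, and $\mu$ is real by the symmetry in \eqref{Delta}. From now on the two cases differ only through the following table, whose last column defines $\Lambda$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccccc}
& n&\nu_0&\rho_1&\rho_2&\Lambda\\ \hline
\text{Case I}&1&\frac1\pi\ln\frac{A|a_2(0)|}2&\frac2{iA}&\frac A{2i}&\ln t\\
\text{Case II}&0&\frac1{2\pi}\ln(a_{11}a_{21})&b(0)/a_{11}&\overline{b(0)}/a_{21}&1
\end{array}
\]

\section{Uniform asymptotics in curved wedges}\label{sec3}

Fix $\varepsilon\in(0,\frac14)$. All estimates in this section hold for large $t$, uniformly in
\begin{equation}\label{region}
t^{1/2+\varepsilon}\le x\le t^{1-\varepsilon}.
\end{equation}
Powers have their principal branches. Put
\[
\xi=\frac x{4t},\qquad \tau=\frac{x^2}{4t},\qquad \nu_*=\nu_0-\frac n\pi\ln\xi,\qquad w=\sqrt{8t}\,(k+\xi),
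\]
so that $2\theta=w^2/2-\tau$ and $\xi\sqrt{8t}=\sqrt{2\tau}$. Both $1/\xi$ and $\tau$ lie between $t^{\varepsilon}$ and $t$. The parametrix will be built in the disc
\[
\mathcal D=\{k:\ |k+\xi|\le\eta\},\qquad \eta=\frac{\xi}{2\Lambda}.
\]
By \eqref{loc}, $\nu$ is holomorphic in $\mathcal D$, and the radius is chosen so that
\begin{equation}\label{nuD}
\nu(k)=\nu_*+O(1/\ln t),\qquad k\in\mathcal D .
\end{equation}

The function
\[
\delta(k)=\exp\Big\{i\int_{-\infty}^{-\xi}\frac{\nu(\zeta)}{\zeta-k}\,d\zeta\Big\}
\]
satisfies $\delta_+=\delta_-\Delta$ on $(-\infty,-\xi)$. To describe it we introduce
\begin{gather}
\chi=i\int_{-\infty}^{-1}\frac{\nu(\zeta)}\zeta\,d\zeta+i\int_{-1}^0\frac{\tilde\nu(\zeta)}\zeta\,d\zeta,\qquad
Q=Ae^{2\Re\chi}=A\exp\Big\{\frac1\pi\int_{-\infty}^0\frac{\arg\Delta(\zeta)}\zeta\,d\zeta\Big\},\notag\\
\Psi=-\frac n\pi\ln^2\xi+2\nu_0\ln\xi+2\Im\chi .\label{Psi}
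\end{gather}

\begin{proposition}\label{pdelta}
\begin{enumerate}[\rm(a)]
\item $A\delta^2(0)=Qe^{i\Psi}(1+O(\xi))$.
\item The function $\kappa(k)=e^{i\tau}\delta^2(k)w^{-2i\nu(k)}$ is holomorphic in $\mathcal D$, it satisfies $\kappa^{\pm1}=O(1)$ there, and
\[
\kappa(-\xi)=\delta^2(0)\,e^{i\tau+in\pi/3}\,(2\tau)^{-i\nu_*}\,t^{\mu\xi}\,(1+O(\xi)).
\]
\item $\ln\delta(k)=O(\ln^2t)$ for $|\Im k|\ge1/t$. For fixed $x$ and $t$, $\delta(k)\to1$ uniformly as $k\to\infty$.
\end{enumerate}
\end{proposition}

The proof is in Appendix A.

We now open the lenses. Write $\mathsf U(f)=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$, $\mathsf L(f)=\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$, and
\[
f_1=r_1\delta^{-2}e^{2i\theta},\qquad f_4=r_2\delta^2e^{-2i\theta},\qquad f_2=f_4/\Delta,\qquad f_3=f_1/\Delta .
\]
The jump of $M\delta^{-\sigma_3}$, where $\sigma_3=\operatorname{diag}(1,-1)$, equals $\mathsf U(f_4)\mathsf L(f_1)$ for $k>-\xi$ and $\mathsf L(f_{3-})\mathsf U(f_{2+})$ for $k<-\xi$.

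For $j=1,\dots,4$ let $\Sigma_j$ be the path that leaves $-\xi$ in the direction $e^{i(2j-1)\pi/4}$ and, on reaching $\partial\mathcal D$, continues horizontally away from $\mathcal D$ to infinity. Its $+$ side is on the left. Let $\Omega_j$ be the region between $\Sigma_j$ and $\mathbb R$. Since $\eta\to0$ and $\Delta\ne0$ on $\mathbb R\setminus\{0\}$, Assumption 3 shows that $f_j$ has no poles in $\overline{\Omega_j}\setminus\{0\}$. Define $\hat M$ as $M\delta^{-\sigma_3}$ multiplied on the right by
\[
\mathsf L(-f_1),\quad \mathsf U(-f_2),\quad \mathsf L(f_3),\quad \mathsf U(f_4)\qquad\text{in }\ \Omega_1,\ \Omega_2,\ \Omega_3,\ \Omega_4,
\]
and by $I$ elsewhere. Then $\hat M$ has no jump on $\mathbb R$, and
\begin{equation}\label{jumps}
\hat M_+=\hat M_-\hat J,\qquad \hat J=\mathsf L(f_1),\ \mathsf U(-f_2),\ \mathsf L(-f_3),\ \mathsf U(f_4)\quad\text{on }\ \Sigma_1,\ \Sigma_2,\ \Sigma_3,\ \Sigma_4 .
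\end{equation}

On $\Sigma_j\setminus\mathcal D$ the exponential in $f_j$ has modulus $e^{-8t|\Im k||\Re k+\xi|}\le e^{-4t\eta|k+\xi|}$. The other factors are $O(e^{C\ln^2t+C|k|})$ by Assumption 3, \eqref{loc} and Proposition \ref{pdelta}(c). Since $4t\eta^2=\tau/(4\Lambda^2)\ge t^\varepsilon$, we get
\begin{equation}\label{tails}
\|f_j\|_{(L^1\cap L^\infty)(\Sigma_j\setminus\mathcal D)}=O(t^{-N})\quad\text{for every }N .
\end{equation}
For fixed $x$ and $t$, the function $f_j$ grows at most exponentially in $\Omega_j$ and tends to $0$ along both edges. By the Phragm\'en--Lindel\"of theorem it tends to $0$ uniformly. Hence $\hat M\to I$ uniformly at infinity. Formulas \eqref{rec} hold with $\hat M$ in place of $M$.

The origin is an isolated singularity of $\hat M$, and $\hat M=O(k^{-2})$ there, so it is at most a pole. We have $\hat M^{(1)}=\delta^{-1}M^{(1)}$ in $\Omega_4$ and $\hat M^{(2)}=\delta M^{(2)}$ in $\Omega_1$. By Proposition \ref{RH}(iv), $\hat M^{(1)}$ and $k\hat M^{(2)}$ are therefore holomorphic at $0$. The two residue conditions are
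\begin{align}
\Res_{k=0}\hat M^{(2)}&=c\,\hat M^{(1)}(0), & c&=\frac A{2i}\delta^2(0)=O(1),\label{res0}\\
\Res_{k=ik_1}\hat M^{(1)}&=c_1\hat M^{(2)}(ik_1), & c_1&=C_1\delta^{-2}(ik_1)e^{-2k_1x-4ik_1^2t}=O(t^{-N}).\label{res1}
\end{align}

The parametrix is made of a single Gaussian integral,
\[
F_a(z)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\Big(1+\frac yz\Big)^ae^{-y^2/2}\,dy,\qquad a\in\mathbb C,\quad z\in\mathbb C\setminus\mathbb R .
\]
It is even in $z$. Up to elementary factors it is a parabolic cylinder function (cf.\ \cite[\S12.5]{NIST}), and item (c) below is the classical connection formula.

\begin{proposition}\label{pF}
\begin{enumerate}[\rm(a)]
\item From each half-plane $\pm\Im z>0$, the function $z^aF_a(z)$ extends holomorphically in $(a,z)$ to $\mathbb C\times\{\pm\Im z>-1\}$.
\item $|F_a(z)-1|\le C(1+|a|)^2|z|^{-2}$ for $|z|\ge1+|a|$, with an absolute constant $C$.
\item For real $z\ne0$,
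\[
F_a(ze^{i0})-F_a(ze^{-i0})=\frac{\sqrt{2\pi}}{i\,\Gamma(-a)}\,|z|^{-2a-1}e^{-z^2/2}F_{-a-1}(iz).
\]
\end{enumerate}
\end{proposition}

The proof is in Appendix B. We can now state and prove the main result.

\begin{theorem}\label{main}
Let Assumptions 1--3 hold, and put
\[
W=\frac{e^{\pi\nu_*/2}\,\Gamma(1+i\nu_*)}{\sqrt{\pi\tau}}\exp\Big\{i\Big(\tau-\nu_*\ln2\tau+\frac{n\pi}3-\frac\pi4\Big)\Big\}.
\]
Then, in both cases, as $t\to\infty$ uniformly in the region \eqref{region},
\begin{subequations}\label{asym}
\begin{align}
q(x,t)&=Qe^{i\Psi}\Big(1+\frac{\rho_2}A\,W+\frac{A\rho_1}4\,\overline W\Big)+O\Big(\xi+\frac{\Lambda^3}\tau\Big),\label{asym+}\\
q(-x,t)&=\frac{A\bar\rho_1}Q\,\xi^2\,t^{-\mu\xi}\,e^{i\Psi}\,W+O\Big(\frac{\Lambda^3\xi^3}{\sqrt\tau}+\frac{\Lambda^3}t\Big).
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
\emph{Step 1: the exact parametrix.} For $k\in\mathcal D$ let $z=e^{-i\pi/4}w$ and
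\[
m(k)=\begin{pmatrix}F_{i\nu}(z)&\dfrac\beta wF_{-i\nu-1}(iz)\\[3mm] \dfrac\gamma wF_{i\nu-1}(z)&F_{-i\nu}(iz)\end{pmatrix},\qquad
\begin{aligned}
\beta&=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,e^{\pi\nu/2}\,\Gamma(1+i\nu)\,r_2\kappa,\\
\gamma&=\frac{e^{3i\pi/4}}{\sqrt{2\pi}}\,e^{\pi\nu/2}\,\Gamma(1-i\nu)\,r_1\kappa^{-1}.
\end{aligned}
\]
Here $\nu$, $r_j$ and $\kappa$ are evaluated at $k$, so $\beta$ and $\gamma$ are holomorphic in $\mathcal D$. The identities $r_1r_2=e^{-2\pi\nu}-1$ and $\Gamma(1+i\nu)\Gamma(1-i\nu)=\pi\nu/\sinh\pi\nu$ give $\beta\gamma=\nu$.

We claim that $m$ has exactly the jumps \eqref{jumps}. On $\Sigma_1$ (upper sign) and $\Sigma_3$ (lower sign) we have $z=\pm|w|$. There $m^{(2)}$ is continuous, and Proposition \ref{pF}(c) gives
\begin{align*}
m^{(1)}_+-m^{(1)}_-&=\pm\frac{\sqrt{2\pi}\,e^{-3i\pi/4}}{\Gamma(1-i\nu)}\,|w|^{-2i\nu}e^{iw^2/2}\begin{pmatrix}\nu w^{-1}F_{-i\nu-1}(iz)\\ \gamma F_{-i\nu}(iz)\end{pmatrix}\\
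&=\pm\, r_1\kappa^{-1}e^{\pi\nu/2}|w|^{-2i\nu}e^{iw^2/2}\,m^{(2)} .
\end{align*}
On $\Sigma_4$ (upper sign) and $\Sigma_2$ (lower sign) we have $iz=\pm|w|$. There $m^{(1)}$ is continuous, and
\begin{align*}
m^{(2)}_+-m^{(2)}_-&=\pm\frac{\sqrt{2\pi}\,e^{-i\pi/4}}{\Gamma(1+i\nu)}\,|w|^{2i\nu}e^{-iw^2/2}\begin{pmatrix}\beta F_{i\nu}(z)\\ \nu w^{-1}F_{i\nu-1}(z)\end{pmatrix}\\
&=\pm\, r_2\kappa\, e^{\pi\nu/2}|w|^{2i\nu}e^{-iw^2/2}\,m^{(1)} .
\end{align*}
By the definition of $\kappa$ we have $f_1=r_1\kappa^{-1}w^{-2i\nu}e^{iw^2/2}$ and $f_4=r_2\kappa w^{2i\nu}e^{-iw^2/2}$. Also $1/\Delta=e^{2\pi\nu}$, and $\arg w=\frac\pi4,\frac{3\pi}4,-\frac{3\pi}4,-\frac\pi4$ on $\Sigma_1,\dots,\Sigma_4$. So the scalar factors just found are $f_1,-f_2,-f_3,f_4$ on $\Sigma_1,\dots,\Sigma_4$, as claimed.

On $\partial\mathcal D$ we have $|w|^2=\tau/(2\Lambda^2)$ and $\nu=O(\Lambda)$. By Proposition \ref{pF}(b),
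\begin{equation}\label{Fcirc}
\text{each of the four functions $F$ in $m$ equals } 1+O(\Lambda^4/\tau)\text{ on }\partial\mathcal D .
\end{equation}
Near $k=-\xi$ the matrices $mw^{i\nu\sigma_3}$ and $\hat Mw^{i\nu\sigma_3}$ are bounded: the first by Proposition \ref{pF}(a), the second because $\hat M\delta^{\sigma_3}$ and $\kappa^{\pm1}$ are bounded. Thus $\det m$ is holomorphic in $\mathcal D$. By \eqref{Fcirc} and $\beta\gamma=\nu$ it is $1+o(1)$ on $\partial\mathcal D$, hence in all of $\mathcal D$. It follows that $\hat Mm^{-1}$ has no jumps in $\mathcal D$ and is bounded at $-\xi$, so it is holomorphic inside $\mathcal D$.

\emph{Step 2: removal of the poles.} Let $\mathcal D_1=\{|k-ik_1|\le\eta\}$ and
\[
P=\begin{cases}m&\text{in }\mathcal D,\\ \mathsf L\big(\frac{c_1}{k-ik_1}\big)&\text{in }\mathcal D_1,\\ I&\text{elsewhere},\end{cases}
\qquad T=\begin{pmatrix}\xi&0\\0&1\end{pmatrix},\qquad G=T\,\mathsf U\Big(\frac ck\Big)=\mathsf U\Big(\frac{c\,\xi}k\Big)T .
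\]
Set $E=T\hat MP^{-1}G^{-1}$. By Step 1, \eqref{res0} and \eqref{res1}, $E$ is bounded, tends to $I$ at infinity, and is holomorphic off a contour $\Sigma$. This contour consists of the circles $\partial\mathcal D$, $\partial\mathcal D_1$, oriented clockwise, and the half-lines $\Sigma_j\setminus\mathcal D$. We have $E_+=E_-V$, with $V=GPG^{-1}$ on the circles and $V=G\hat JG^{-1}$ on the half-lines.

Since $G^{\pm1}=O(t)$ on $\Sigma$, \eqref{tails} and \eqref{res1} show that $V-I=O(t^{-N})$ in $L^1\cap L^\infty$ on $\Sigma\setminus\partial\mathcal D$. In $\mathcal D$, \eqref{nuD} and Stirling's formula give $e^{\pi\nu/2}\Gamma(1\pm i\nu)=O(\sqrt\Lambda)$. Hence $\xi\beta$ and $\gamma/\xi$ are $O(\sqrt\Lambda)$, by \eqref{loc} and Proposition \ref{pdelta}(b). As $c\xi/k=O(1)$ in $\mathcal D$, \eqref{Fcirc} yields on $\partial\mathcal D$
\begin{equation}\label{V}
V=I+\frac{B(k)}w+O\Big(\frac{\Lambda^4}\tau\Big),\qquad
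B(k)=\mathsf U\Big(\frac{c\,\xi}k\Big)\begin{pmatrix}0&\xi\beta\\ \gamma/\xi&0\end{pmatrix}\mathsf U\Big(-\frac{c\,\xi}k\Big),
\end{equation}
where $B$ is holomorphic and $O(\sqrt\Lambda)$ in $\mathcal D$. In particular $\|V-I\|_\infty\to0$ and $\|V-I\|_2^2=O(\eta\Lambda^3/\tau)$ on $\Sigma$.

\emph{Step 3: the residue.} By Cauchy's formula,
\[
E(k)=I+\frac1{2\pi i}\int_\Sigma\frac{E_-(\zeta)(V(\zeta)-I)}{\zeta-k}\,d\zeta .
\]
In the variable $(k+\xi)/\eta$, the contour $\Sigma$ is a fixed contour together with a distant unit circle. So the norm of the Cauchy operator on $L^2(\Sigma)$ is bounded independently of $x$ and $t$. Taking boundary values we get
$\|E_--I\|_2\le C\|V-I\|_2+C\|V-I\|_\infty\|E_--I\|_2$, whence $\|E_--I\|_2=O(\|V-I\|_2)$. By \eqref{V},
\[
E_1:=\lim_{k\to i\infty}k(E-I)=-\frac1{2\pi i}\int_\Sigma(V-I)\,d\zeta+O(\|V-I\|_2^2)
=\xi\Big(\frac{B(-\xi)}{\sqrt{2\tau}}+O\Big(\frac{\Lambda^3}\tau\Big)\Big).
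\]
Near $i\infty$ we have $\hat M=T^{-1}ET\,\mathsf U(c/k)$. Hence \eqref{rec} reads $q(x,t)=2ic+2i\xi^{-1}(E_1)_{12}$ and $\overline{q(-x,t)}=2i\xi(E_1)_{21}$. At $k=-\xi$ we have $B_{12}=\xi\beta-c^2\gamma/\xi$ and $B_{21}=\gamma/\xi$. Therefore
\begin{equation}\label{XY}
q(x,t)=A\delta^2(0)+X+\frac{A^2\delta^4(0)}4\,Y+O\Big(\frac{\Lambda^3}\tau\Big),\qquad
\overline{q(-x,t)}=\xi^2Y+O\Big(\frac{\Lambda^3}t\Big),
\end{equation}
where $X=2i\xi\beta(-\xi)/\sqrt{2\tau}$ and $Y=2i\gamma(-\xi)/(\xi\sqrt{2\tau})$.

Finally, $\nu(-\xi)=\nu_*+O(\xi)$, and the logarithmic derivative of $e^{\pi\nu/2}\Gamma(1\pm i\nu)$ with respect to $\nu$ is $O(\Lambda)$ near $\nu_*$. So \eqref{loc} and Proposition \ref{pdelta}(b) give
\[
X=\delta^2(0)\,t^{\mu\xi}\,W\,\big(\rho_2+O(\Lambda\xi)\big),\qquad
Y=\delta^{-2}(0)\,t^{-\mu\xi}\,\overline W\,\big(\rho_1+O(\Lambda\xi)\big).
\]
Insert these and Proposition \ref{pdelta}(a) into \eqref{XY}. Since $W=O(\sqrt{\Lambda/\tau})$, we obtain \eqref{asym}; in \eqref{asym+} the factors $t^{\pm\mu\xi}=1+O(\xi\ln t)$ contribute only to the error $O(\xi)$.
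\end{proof}

\section{Matching with the asymptotics along the curves}\label{sec4}

Fix $\alpha\in(0,1)$ and $s>0$, and let $4st=x^{2-\alpha}$. For small $\varepsilon$ and large $t$ this curve lies in the region \eqref{region}, so it remains only to change variables. Put
\begin{gather*}
p=\frac{1-\alpha}{2-\alpha},\qquad \ell=\ln4st,\qquad \Psi_0=-\frac n\pi\ln^2s+2\nu_0\ln s+2\Im\chi,\\
\phi_0=2^{\frac{2\alpha}{2-\alpha}}s^{\frac2{2-\alpha}},\qquad \phi_2=\frac p\pi,\qquad
\phi_3=\phi_2\Big(\ln\frac{\phi_2}{2s}-1\Big),\qquad \phi_4=\nu_0-\frac n\pi\ln s .
\end{gather*}
Then $\xi=se^{-p\ell}$, $\tau=se^{(1-2p)\ell}=\phi_0t^{\frac\alpha{2-\alpha}}$ and $\nu_*=n\phi_2\ell+\phi_4$, and \eqref{Psi} becomes
\begin{equation}\label{Psis}
\Psi=-\frac{np^2}\pi\,\ell^2-2p\phi_4\,\ell+\Psi_0 .
\end{equation}
In Case I let
\begin{align*}
\Theta&=\phi_0t^{\frac\alpha{2-\alpha}}-(1-2p)\phi_2\ell^2+\phi_2\ell\ln\ell+\big(\phi_3-(1-2p)\phi_4\big)\ell+\phi_4\ln\ell,\\
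\omega&=\sqrt{2\phi_2/\phi_0}\;e^{i\pi/3}\Big(\frac{\phi_2}{2s}\Big)^{i\phi_4},
\end{align*}
and in Case II let
\[
\Theta=\phi_0t^{\frac\alpha{2-\alpha}}-(1-2p)\nu_0\ell,\qquad
\omega=\frac{e^{\pi\nu_0/2-i\pi/4}\,\Gamma(1+i\nu_0)}{\sqrt{\pi\phi_0}}\,(2s)^{-i\nu_0}.
\]
In both cases define $\Psi_1=\Psi-\Psi_0+\Theta$, $\Psi_2=\Psi-\Psi_0-\Theta$, and
\[
A_1=\frac{Q\rho_2}A\,e^{i\Psi_0}\omega,\qquad A_2=\frac{QA\rho_1}4\,e^{i\Psi_0}\bar\omega,\qquad
A_3=\frac{A\bar\rho_1\phi_0}{4Q}\,e^{i\Psi_0}\omega .
\]

\begin{cor}\label{curves}
Under Assumptions 1--3, for every $\alpha\in(0,1)$ and $s>0$, as $t\to\infty$ along the curve $4st=x^{2-\alpha}$, $x>0$,
\begin{subequations}
\begin{align}
q(x,t)&=Qe^{i\Psi}+t^{\frac\alpha{2\alpha-4}}\sqrt\Lambda\,\big(A_1e^{i\Psi_1}+A_2e^{i\Psi_2}\big)+R_+,\label{c+}\\
q(-x,t)&=t^{\frac{4-3\alpha}{2\alpha-4}}\sqrt\Lambda\;t^{-\mu\xi}A_3e^{i\Psi_1}+R_-,\label{c-}
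\end{align}
\end{subequations}
where
\begin{align*}
&\text{Case I:}&R_+&=O\Big(t^{\frac\alpha{2\alpha-4}}/\sqrt{\ln t}+t^{\frac{1-\alpha}{\alpha-2}}\Big),&R_-&=O\Big(t^{\frac{4-3\alpha}{2\alpha-4}}/\sqrt{\ln t}\Big),\\
&\text{Case II:}&R_+&=O\Big(t^{\frac\alpha{\alpha-2}}+t^{\frac{1-\alpha}{\alpha-2}}\Big),&R_-&=O\Big(t^{-1}+t^{\frac{6-5\alpha}{2\alpha-4}}\Big).
\end{align*}
\end{cor}

\begin{proof}
In Case II, $W=\omega t^{\frac\alpha{2\alpha-4}}e^{i\Theta}$ exactly. In Case I, Stirling's formula and the expansion $\nu_*\ln\nu_*-\nu_*=\nu_*\ln(\phi_2\ell)-\phi_2\ell+O(1/\ell)$ give
\[
W=\sqrt{\frac{2\nu_*}\tau}\;e^{i(\tau+\nu_*\ln\frac{\nu_*}{2\tau}-\nu_*+\frac\pi3)}\big(1+O(1/\ell)\big)
=\omega\,t^{\frac\alpha{2\alpha-4}}\sqrt{\ln t}\;e^{i\Theta}\big(1+O(1/\ell)\big).
\]
Substitute this into \eqref{asym} and use $\xi^2=\tau/(4t)$.
\end{proof}

Theorem 1 of \cite{RS3} makes four assertions. With the corrections described below, each follows from Corollary \ref{curves} by comparing exponents.
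\begin{enumerate}
\item For $\alpha<\frac23$, \eqref{c+} holds with error $O(t^{\frac\alpha{2\alpha-4}}/\sqrt{\ln t})$ in Case I and $O(t^{\frac{\min(\alpha,1-\alpha)}{\alpha-2}}\ln t)$ in Case II. Indeed, here $1-\alpha>\frac\alpha2$.
\item For $\alpha\ge\frac23$, $q(x,t)=Qe^{i\Psi}+O(t^{\frac{1-\alpha}{\alpha-2}}\ln t)$. Indeed, here $1-\alpha\le\frac\alpha2$.
\item For $\alpha\le\frac23$, $q(-x,t)=O(t^{\frac1{\alpha-2}}\ln t)$. Indeed, here $4-3\alpha\ge2$. In this range \eqref{c-} also gives the leading term, which was left open in \cite{RS3}.
\item For $\alpha>\frac23$, \eqref{c-} is stated without the factor $t^{-\mu\xi}$. Dropping this factor costs $O(t^{\frac{6-5\alpha}{2\alpha-4}}\sqrt\Lambda\ln t)$. This is within the asserted error $O(t^{\frac{4-3\alpha}{2\alpha-4}}/\sqrt{\ln t})$ in Case I, and within the asserted error $O(t^{\frac1{\alpha-2}}\ln t)$ in Case II for $\alpha\le\frac45$. In Case II with $\alpha>\frac45$ the asserted error is $O(t^{\frac{6-5\alpha}{2\alpha-4}}\sqrt{\ln t})$. It holds if the factor is kept. If the factor is dropped and $\mu b(0)\ne0$, then \eqref{c-} shows that the error has the exact order $t^{\frac{6-5\alpha}{2\alpha-4}}\ln t$.
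\end{enumerate}

\begin{remark}
The following phase coefficients, named as in \cite{RS3}, differ from the values printed there. The coefficients of $\ell^2$ in $\Psi,\Psi_1,\Psi_2$ in Case I are
\[
\psi=-\frac{(1-\alpha)^2}{\pi(2-\alpha)^2},\qquad \phi_{11}=-\frac{1-\alpha}{\pi(2-\alpha)^2},\qquad \phi_{12}=\frac{(1-\alpha)(2\alpha-1)}{\pi(2-\alpha)^2}.
\]
The coefficients of $\ell$ in $\Psi_1,\Psi_2$ are $\phi_{31}=\phi_3-\phi_4$ and $\phi_{32}=(1-4p)\phi_4-\phi_3$ in Case I, and $\phi_{51}=-\nu_0$ and $\phi_{52}=(1-4p)\nu_0$ in Case II. The other coefficients and the amplitudes agree with \cite{RS3}, once $e^{\Psi_{II}}$ there is read as $e^{i\Psi_{II}}$, the terms $2i\hat\chi$ as $2\hat\chi$, and the undefined $A_j(s)$ as $Qe^{i\Psi_0}$.

The sign of $\psi$ can be checked on the pure step, for which $a_1a_2=1+A^2/(4k^2)$ and
\[
\ln\delta^2(0)=-\frac i\pi\int_\xi^\infty\ln\Big(1+\frac{A^2}{4y^2}\Big)\frac{dy}y=-\frac i\pi\ln^2\frac A{2\xi}-\frac{i\pi}{12}+O(\xi^2).
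\]
\end{remark}

\begin{remark}
The assumptions do allow $\mu b(0)\ne0$ in Case II. Let $q_0=1$ on $(-1,0)$, $q_0=A$ on $(1,\infty)$ and $q_0=0$ elsewhere, with $A$ small. Put $u=e^{-ik}k^{-1}\sin k$ and $v=Ae^{2ik}/(2ik)$. The scattering matrix of \cite{RS2} is then $\mathsf U(-v)\mathsf L(-u)\mathsf U(u)\mathsf L(v)$, so that
\[
a_2=1-u^2,\qquad a_1=\big(1+v(u-1)\big)\big(1+v(u+1)\big),\qquad b=v(1-u^2)-u .
\]
We have $|u|<1$ in $\overline{\mathbb C^-}\setminus\{0\}$ and $a_2\sim2ik$ at $0$. In $\overline{\mathbb C^+}$ the first factor of $a_1$ is $1+O(A)$, and by Rouch\'e's theorem the second has one zero, near $iA$. For $k<0$, neither $a_2$ nor these two factors take negative values, and their arguments tend to $-\frac\pi2$, $0$, $\frac\pi2$ as $k\to-0$. So Assumptions 1--3 hold. Finally, $a_1a_2=1-b^2$ and $b=A-1+i(1+\frac56A)k+O(k^2)$, whence $\mu b(0)\ne0$.
\end{remark}

\section*{Appendix A}

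\begin{proof}[Proof of Proposition \ref{pdelta}]
(a) Split the integral for $\ln\delta(0)$ at $\zeta=-1$ and use \eqref{loc}:
\[
\ln\delta(0)=i\nu_0\ln\xi-\frac{in}{2\pi}\ln^2\xi+\chi-i\int_{-\xi}^0\frac{\tilde\nu(\zeta)}\zeta\,d\zeta .
\]
The last integral is $O(\xi)$.

(b) We have $\frac1{\zeta-k}-\frac1\zeta=\frac k{\zeta(\zeta-k)}$, and the integral of this function over $(-\infty,-\xi)$ is $\ln\frac{k+\xi}\xi=\ln\frac w{\sqrt{2\tau}}$. Hence
\[
\kappa(k)=e^{i\tau}\delta^2(0)\,(2\tau)^{-i\nu(k)}e^{2iH(k)},\qquad
H(k)=k\int_{-\infty}^{-\xi}\frac{\nu(\zeta)-\nu(k)}{\zeta-k}\,\frac{d\zeta}\zeta ,
\]
and $H$ is holomorphic in $\mathcal D$. For $k\in\mathcal D$, the difference quotient of $\tilde\nu$ is $-i\mu+O(|\zeta|)$ when $-1\le\zeta\le-\xi$, and $O(|\zeta|^{-1/2})$ when $\zeta\le-1$. In the logarithmic part of $\nu$ we substitute $k=-\xi h$ and $\zeta=-\xi y$. This gives
\[
H(k)=\frac{nh}\pi\int_1^\infty\frac{\ln(y/h)}{y(y-h)}\,dy-i\mu k\ln\xi+O(\xi),\qquad |h-1|\le\tfrac12 .
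\]
So $H=O(1)$, and $\kappa^{\pm1}=O(1)$ by (a) and \eqref{nuD}. At $h=1$ the integral equals $\pi^2/6$. Since $\nu(-\xi)=\nu_*+i\mu\xi+O(\xi^2)$, we get
\[
(2\tau)^{-i\nu(-\xi)}e^{2iH(-\xi)}=(2\tau)^{-i\nu_*}e^{in\pi/3}\,(2\tau/\xi^2)^{\mu\xi}\,(1+O(\xi)).
\]
It remains to note that $2\tau/\xi^2=8t$.

(c) On $(-\infty,-\xi)$ we have $|\nu(\zeta)|\le C\ln t/(1+|\zeta|)$, which gives the first claim. If $k\to\infty$ with $|\arg k|\le\frac{3\pi}4$, the same bound gives $\ln\delta=O(|k|^{-1}\ln|k|)$ for fixed $t$. In the remaining sector, write $2\pi\nu=\ln a_1+\ln a_2$ on $(-\infty,-K)$ with $K$ large, and turn the paths of the two resulting integrals into the rays $-K\pm i[0,\infty)$. This produces a residue $O(1/k)$, and the integrals obey the same estimate as before.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Proposition \ref{pF}]
By evenness we may take $\Im z>0$ in (a) and (b), and $z>0$ in (c).

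(a) We have $z^a(1+y/z)^a=(z+y)^a$. Move the path of integration to $\mathbb R+i$. The integral of $(z+y)^ae^{-y^2/2}$ over this line is holomorphic for $a\in\mathbb C$ and $\Im z>-1$.

(b) Let $y\in\mathbb R+i$ and $|z|\ge1+|a|$. It suffices to show that
\[
\Big|\Big(1+\frac yz\Big)^a-1-\frac{ay}z\Big|\le C\,\frac{(1+|a|)^2}{|z|^2}\,e^{|y|^2/4},
\]
because the linear term integrates to zero. If $|y|\le|z|/2$, Taylor's formula bounds the left side by $C(1+|a|)^2|y/z|^2e^{2|y|}$. If $|y|>|z|/2$, then $|a|<2|y|$ and $\frac1{2|y|}\le|1+y/z|\le2|y|$. The left side is then at most $e^{2|y|(\pi+\ln2|y|)}+1+|y|$, and we may multiply this bound by $4|y/z|^2>1$.

(c) By (a) we may assume $a>0$. Only $y<-z$ contributes to the jump, and there $\arg(1+y/z)$ tends to $\pm\pi$ on the two sides. With $y=-z-v$, the jump equals
\[
\frac{2i\sin\pi a}{\sqrt{2\pi}}\,z^{-a}e^{-z^2/2}\int_0^\infty v^ae^{-zv}e^{-v^2/2}\,dv .
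\]
Insert $e^{-v^2/2}=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{ivy-y^2/2}dy$ and integrate in $v$ first. The integral becomes
\[
\frac{\Gamma(a+1)}{\sqrt{2\pi}}\int_{\mathbb R}(z-iy)^{-a-1}e^{-y^2/2}\,dy=\Gamma(a+1)\,z^{-a-1}F_{-a-1}(iz).
\]
Now use $\Gamma(a+1)\sin\pi a=-\pi/\Gamma(-a)$.
\end{proof}

\end{document}
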